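# The Zero-Error Feedback Capacity of Finite-State Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-error capacity of quantum channels with noiseless quantum feedback. The result covers every finite-dimensional memoryless channel, and every finite-state channel with quantum input, quantum output and a classical state known to both terminals. A finite procedure decides whether the capacity is zero. When it is not, it equals the growth rate of a sequence of semidefinite programs. These programs describe adaptive tests that always accept the channel and rarely accept a device that ignores its input, and we show that any such test can be turned into a zero-error code of the same rate. Two dynamic programs bound the capacity and give it exactly for several classes of channels. For memoryless channels, the capacity, when positive, is at least the no-signalling-assisted zero-error capacity. It can be strictly larger, and it is not additive.

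**Index Terms:** Bellman equation, channel discrimination, feedback capacity, finite-state channels, quantum channels, semidefinite programming, zero-error capacity.

## I. Introduction

Shannon [1] proved that the zero-error capacity of a discrete memoryless channel with feedback is either zero or

$$\max_{P}\ \log\Big[\max_y\sum_{x:\,p(y|x)>0}P(x)\Big]^{-1}.\tag{1}$$

Zhao and Permuter [2] extended this to finite-state channels whose state is known at both ends. There the capacity, when positive, is $\lim\frac1n\min_s\log W(n,s)$, where $W(n,s)$ is the value of an $n$-step dynamic program.

Duan, Severini and Winter [3] posed Shannon's problem for memoryless quantum channels. They decided when the capacity is positive, proved an additive upper bound $C_{\min E}$, and evaluated the capacity of Weyl-diagonal channels. They left open the general value, and in particular whether $C_{\min E}$ is tight. The classical proofs shrink a list of candidate messages that both terminals can see. This does not carry over, because a quantum output cannot be both kept and fed back.

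In this paper we find the capacity of all finite-state quantum channels with known state, and so of all memoryless ones (Theorem 2). The formula has the same form as in [2]. Now $1/W(n,s)$ is the smallest probability with which an adaptive test, required to accept the channel always, can be made to accept a device that ignores its input. For classical channels this is the $W(n,s)$ of [2]. For memoryless quantum channels we obtain three further results.

1. The feedback capacity, when positive, is at least the no-signalling-assisted zero-error capacity.
2. The inequality can be strict, although it is an equality for classical channels [4].
3. The feedback capacity is not additive, even with noiseless activation. In particular $C_{\min E}$ is not tight.

The no-signalling problem was formulated in [5] and studied further in [6], [7], [8]. Zero-error list decoding with quantum outputs is treated in [9], and a class of classical channels with unknown state in [10].

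Several of our tools come from earlier work. The converse is the usual reduction to channel discrimination, used with quantum feedback in [11]. Encoding by permutations appears in [12], and the permutation-invariant reference state is of the kind introduced in [13]. Lemma 3 combines quantum fingerprints [14] with the Gram-matrix method of quantum query algorithms [15]. Lemma 2 is a simple instance of coherent classical communication [16].

The paper is organized as follows. Section II gives the model. Section III decides when the capacity is zero. Section IV defines $W(n,s)$ and states the main theorem, whose converse and direct parts are proved in Sections V and VI. Section VII gives dynamic programming bounds and a Bellman condition, and Section VIII contains examples.

## II. Channel Model and Preliminaries

All Hilbert spaces are finite-dimensional, $|A|$ is the dimension of $A$, and $\|\cdot\|$ is the operator norm. Logarithms are to base 2.

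### A. Channel model and zero-error capacity

A *finite-state quantum channel* has a finite state set $\mathcal S$, an input system $A$ and an output system $B$. It is given by completely positive maps $\mathcal N_{s,s'}$ from $A$ to $B$ such that $\sum_{s'}\mathcal N_{s,s'}$ preserves the trace for every $s$. On input $\rho$ in state $s$, it moves to $s'$ with probability $\operatorname{Tr}\mathcal N_{s,s'}(\rho)$ and outputs $\mathcal N_{s,s'}(\rho)$, normalized. Both terminals see the initial state and every new state.

Let $K(s,s')$ be the span of the Kraus operators of $\mathcal N_{s,s'}$. A memoryless channel has one state and one such space $K$. A classical finite-state channel has the Kraus operators $\sqrt{p(y,s'|x,s)}\,|y\rangle\langle x|$.

In a feedback code, Alice sends a classical message to Bob. They have quantum memories and may share entanglement, and Bob may send any quantum system to Alice at any time. From Alice to Bob there are $n$ channel uses and $b$ noiseless *helper bits*, in any fixed order. Let $M(n,b,s)$ be the largest number of messages that Bob can decode with probability one when the initial state is $s$.

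**Definition 1.** The *zero-error feedback capacity* and the *activated capacity* are

$$C_0=\sup_n\frac{\min_s\log M(n,0,s)}{n},\qquad \overline C_0=\sup_{n,b}\frac{\min_s\log M(n,b,s)-b}{n}.$$

Codes can be concatenated, so the first supremum is a limit by Fekete's lemma. For memoryless channels these are the capacities $C_{0EF}$ and $\overline C_{0EF}$ of [3]. By teleportation, Alice can send a qubit with two helper bits.

### B. Standard facts

We use two matrix tail bounds [17, Theorems 1.1 and 1.3]. Let $X_1,\dots,X_f$ be independent Hermitian $d\times d$ matrices. If $0\le X_i\le I$, $\|\sum_i\mathbb EX_i\|\le\mu$ and $L\ge2e\mu$, then

$$\Pr\Big\{\Big\|\sum_iX_i\Big\|\ge L\Big\}\le d\,2^{-L}.\tag{2}$$

If $\mathbb EX_i=0$ and $\|X_i\|\le L$, then

$$\Pr\Big\{\Big\|\frac1f\sum_iX_i\Big\|\ge\eta\Big\}\le2d\,e^{-f\eta^2/(8L^2)}.\tag{3}$$

Let a finite group act unitarily on a space, and let $D$ be the operator that multiplies each irreducible subspace by its dimension. Then $\operatorname{Tr}D^{-1}$ is the number of irreducible summands. If $Y\ge0$ commutes with the action, its eigenspaces are invariant, and therefore

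$$\|DY\|\le\operatorname{Tr}Y.\tag{4}$$

For a product of two groups acting on a tensor product, $D$ is the tensor product of the two corresponding operators. For the symmetric group permuting the factors of $(\mathbb C^d)^{\otimes k}$, Schur–Weyl duality gives (see, e.g., [13])

$$\operatorname{Tr}D^{-1}\le(k+1)^{d^2}.\tag{5}$$

## III. A Necessary and Sufficient Condition for $C_0=0$

Let $\mathcal Z_0=\mathcal S$. Let $\mathcal Z_{i+1}$ be the set of states $s$ for which the products $E^\dagger F$, with $E,F\in K(s,s')$ and $s'\in\mathcal Z_i$, span all operators on $A$. These sets decrease, so they equal a fixed set $\mathcal Z$ from $i=|\mathcal S|$ on.

**Theorem 1.** *If $\mathcal Z\ne\emptyset$, then $C_0=0$. If $\mathcal Z=\emptyset$, one bit can be sent from any state in $|\mathcal S|$ uses, and $C_0>0$.*

For memoryless channels this is [3, Proposition 2], and we adapt its proof.

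*Proof.* Start in $\mathcal Z$ and purify all operations. For a given state sequence, let $\psi_0,\psi_1$ be the unnormalized global vectors for two messages. Bob's two states are orthogonal exactly when $X=\operatorname{Tr}_{\rm Bob}|\psi_1\rangle\langle\psi_0|$ is zero.

Initially $X\neq0$, and local isometries keep it nonzero. So does feedback, since the old $X$ is a partial trace of the new one. After a transition from $s$ to $s'$, the new $X$ has the blocks $\operatorname{Tr}_A(E^\dagger FX)$, where $E,F$ run over the Kraus operators of $\mathcal N_{s,s'}$. If $s\in\mathcal Z$, some block is nonzero for some $s'\in\mathcal Z$. Hence along some state sequence the two messages are never distinguishable.

Now let $s\notin\mathcal Z_{i+1}$. The span in the definition is a proper subspace closed under adjoints. So there is a Hermitian $X$ with $\operatorname{Tr}|X|=1$ and $\operatorname{Tr}(E^\dagger FX)=0$ for all $E,F\in K(s,s')$ and $s'\in\mathcal Z_i$. Write $X=U|X|$ with $U$ unitary.

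The terminals share a purification of $|X|$. Alice applies $I$ or $U$, according to her bit, and sends her half. If $s'\in\mathcal Z_i$, Bob's two possible states are orthogonal. Otherwise they start again from $s'\notin\mathcal Z_i$. Since $\mathcal Z_0=\mathcal S$, they succeed within $i+1$ uses. ∎

*Remark.* For classical channels this criterion differs from Theorem 1 in the arXiv version of [2], which needs a correction. Suppose that in state 0 a bit is either delivered, and the state stays 0, or erased, and the state moves to a noiseless state 1. Nature can avoid state 1 forever, so the criterion of [2] gives $C_0=0$. But sending the bit twice always delivers it.

## IV. The Semidefinite Program Associated with the Channel

An *$n$-step test from state $s$* is a single party that controls both ends of the channel. It prepares a pure state of a memory and the first input. After each use but the last, it applies an isometry from the memory and the output to a new memory and the next input. After the last use it measures a projection $\Lambda$, meaning "accept". The isometries and $\Lambda$ may depend on the states seen. Random choices and intermediate measurements are covered by purification.

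A test is *safe* if it accepts the channel with probability one. By linearity, its final vector then lies in the range of $\Lambda$ whenever each use acts by an arbitrary operator of the corresponding space $K(s_t,s_{t+1})$.

A *replacer* discards all inputs, announces a fixed sequence $h\in\mathcal S^n$ of next states, and outputs the $n$ parts of a fixed state $\sigma$ on $B^{\otimes n}$. A test accepts it with probability $\operatorname{Tr}H_h\sigma$ for some operator $H_h\ge0$. The *false acceptance* of the test is $\beta=\max_h\|H_h\|$.

**Definition 2.** $W(n,s)$ is the supremum of $1/\beta$ over safe $n$-step tests from state $s$.

The standard description of adaptive tests [18], [19] makes this a semidefinite program. For each state sequence $h=(s_1,\dots,s_t)$ with $s_1=s$ and $t\le n$, take a variable $\Theta_h\ge0$ on $A_1B_1\cdots B_{t-1}A_t$. For $t=n$ and each $s'$, take a variable $U_{hs'}$ on $A_1B_1\cdots A_nB_n$. Let $P_{hs'}$ be the tensor product of the support projections of the Choi operators along $(h,s')$. Then

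$$\begin{aligned}W(n,s)=\max\ &\operatorname{Tr}\Theta_{(s)}\\ \text{subject to }\ &\operatorname{Tr}_{A_{t+1}}\Theta_{hs'}=\Theta_h\otimes I_{B_t}&&(t<n),\\ &0\le U_{hs'}\le\Theta_h\otimes I_{B_n},\quad(\Theta_h\otimes I_{B_n}-U_{hs'})P_{hs'}=0&&(t=n),\\ &\operatorname{Tr}_{A_1\cdots A_n}U_{hs'}\le I&&(t=n).\end{aligned}\tag{6}$$

The variables describe a test scaled by $1/\beta$. Each Choi operator has norm at most $|A|$, so $W(n,s)\le(|\mathcal S||A||B|)^n$. Our proofs use only Definition 2.

If two tests run in succession and both must accept, their operators $H_h$ combine by tensor product. Hence $\min_s\log W(n,s)$ is superadditive in $n$.

The main result is the following.

**Theorem 2.** *For every finite-state quantum channel,*

$$\overline C_0=\lim_{n\to\infty}\frac1n\min_s\log W(n,s)=\sup_n\frac1n\min_s\log W(n,s).\tag{7}$$

*If $\mathcal Z=\emptyset$, then $C_0=\overline C_0$. Otherwise $C_0=0$.*

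Before the proof we note a consequence for memoryless channels. For $n=1$, (6) is the program $\widehat\Upsilon(K)$ of [6]. It relaxes the program $\Upsilon(K)$ of [5], and the no-signalling-assisted zero-error capacity is $C_{0,\rm NS}=\sup_n\frac1n\log\Upsilon(K^{\otimes n})$. A one-step test for $K^{\otimes n}$ is a nonadaptive $n$-step test for $K$. Thus (7) gives the following.

**Corollary 1.** *Every memoryless quantum channel has $\overline C_0\ge C_{0,\rm NS}$.*

## V. Converse

**Theorem 3.** $M(n,b,s)\le2^bW(n,s)$.

*Proof.* Given a zero-error code with $M$ messages, let a test choose a message uniformly, simulate Alice and Bob, and accept if Bob decodes correctly. This test is safe.

Run it against a replacer. If Bob used $b$ uniform guesses in place of the helper bits, nothing would travel from Alice to Bob, and he would be correct with probability $1/M$. All the guesses are right with probability $2^{-b}$, and conditioned on this event the run has the same distribution as the original one. Hence $\beta\le2^b/M$. ∎

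## VI. Direct Theorem

**Theorem 4.** *Let $0<\beta<1$, and suppose that from every state there is a safe $n$-step test with false acceptance at most $\beta$. Fix integers $N>n|\mathcal S|$ and $J\ge1$, and put*

$$k'=|\mathcal S|(k+N),\qquad\Delta=\Big\lfloor\frac{(Nk/n-k')\log(1/\beta)}{J+2N}\Big\rfloor.\tag{8}$$

*For all large $k$ and every initial state, $(N+1)J\Delta$ bits can be sent with zero error using $N$ rounds of $k$ channel uses, $NJ$ helper messages of $\Delta$ bits, and $O(\sqrt k)$ further helper bits. The helper is not used during a round. The code remains valid if the channel state changes arbitrarily between rounds.*

The idea is that Bob runs many copies of the test himself. The less likely his memory would be under a replacer, the more message bits he holds. Measuring this number would disturb the tests, so it stays in superposition. At the end all the tests accept with certainty, and the number has a definite value.

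We say that the terminals *implement* an isometry on Bob's side if the only effect of their protocol is to apply it, and anything left over is independent of Bob's input. The isometry may depend on strings known to Alice. Such a protocol acts correctly on superpositions and on parts of entangled states.

### A. Three subroutines

**Lemma 1 (equality).** *Let Alice know a string $w$ consisting of $q$ pieces of $q$ bits. Let $\iota(z,w)$ be the index of the first piece in which $z$ differs from $w$, or $0$ if $z=w$. The map $|z\rangle\mapsto|z\rangle|\iota(z,w)\rangle$ can be implemented with $6q$ helper bits.*

*Proof.* Bob keeps a register $\iota$ and Alice keeps a buffer of $q$ qubits, both initially zero. For $i=1,\dots,q$ they perform the following reversible steps.

1. Bob computes the bit $a=[\iota=0]$ and the string $y=a\,z_i$ into fresh registers and sends both.
2. Alice computes $e=a\,[y\ne w_i]$. If $e=1$, she swaps $y$ with the buffer, which is still empty. If $a=1$ and $e=0$, she adds $w_i$ to $y$ modulo 2. In every case $y$ is now zero. She sends $a$ and $e$.
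3. Bob erases $a$ using $\iota$. If $e=1$, he exchanges the values $0$ and $i$ of $\iota$. He then erases $e$, which equals $[\iota=i]$.

Finally Alice sends the buffer. It holds $z_\iota$ if $\iota\ne0$ and zero otherwise, so Bob can erase it. Alice has sent $3q$ qubits and keeps nothing. ∎

**Lemma 2 (retrieval).** *Let Alice know strings $u_1,\dots,u_q$ of $\Delta$ bits. The map $|i\rangle\mapsto|i\rangle|u_i\rangle$ can be implemented with one helper message of $\Delta$ bits and $2\lceil\log q\rceil$ further bits.*

*Proof.* Bob sends the register $i$ and halves of $\Delta$ maximally entangled pairs. Controlled on $i$, Alice adds $u_i$ to her halves, and then measures them. The result $y$ is uniform and independent of $i$, and Bob's halves are left in $|y\oplus u_i\rangle$. Alice sends $y$ and returns the register $i$. Bob adds $y$. ∎

**Lemma 3 (orthogonalization).** *Let $P_1,\dots,P_M$ be projections on a $d$-dimensional space held by Bob, with $\|\sum_mP_m\|\le L$ and $L\ge1$. Let Alice know $m$. There are unit vectors $\phi_m\in\mathbb C^f$, with $f$ polynomial in $L$ and $\log(2Md)$, and an isometry $U$ with the following property. The protocol below implements isometries $\mathcal U_m$ for which the subspaces $\mathcal U_m(\operatorname{ran}P_m)$ are mutually orthogonal.*

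1. *Alice sends $\phi_m$.*
2. *Bob applies $U$ and sends one qubit of the result to Alice.*
3. *Controlled on this qubit, Alice prepares either a fixed vector or $\phi_m$. She sends it and returns the qubit.*

*Proof.* Let $V_m$ be an isometry onto $\operatorname{ran}P_m$. The block matrix $\Omega=(V_m^\dagger V_{m'})$ has size at most $Md$ and norm $\|\sum_mP_m\|$. So $H=\Omega-I$ has zero diagonal blocks and $\|H\|\le L$.

Let $\Gamma$ be the Gram matrix of the vectors $\phi_m$. Write $\Gamma\circ Y$ for the block matrix $(\Gamma_{mm'}Y_{mm'})$. This is a compression of $Y\otimes I$, so $\|\Gamma\circ Y\|\le\|Y\|$.

Put $r=\lceil\log8M\rceil$, $\eta=1/(8r)$ and $f=\lceil8L^2\eta^{-2}\ln(4M^2d)\rceil$. Give the $\phi_m$ independent uniform entries $\pm f^{-1/2}$. Then $\Gamma\circ H$ is the average of $f$ independent matrices $ZHZ$, where $Z$ multiplies each block by a random sign. These matrices have mean zero. By (3) and the scalar Hoeffding inequality, with probability at least $1-2Md\,e^{-f\eta^2/(8L^2)}-M^2e^{-f/8}>0$ we have

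$$\|\Gamma\circ H\|\le\eta,\qquad|\Gamma_{mm'}|\le\tfrac12\quad(m\ne m').$$

Fix such vectors. Let $H_i$ be the result of applying $\Gamma\circ$ to $H$ a total of $i$ times. For $i\ge1$ we have $\|H_i\|\le\min(\eta,M2^{-i})$. Hence $\sum_{i\ge1}\|H_i\|\le r\eta+M2^{-r}\le\frac14$. Define

$$\Xi=\tfrac12I+\sum_{i\ge1}H_i,\qquad\Omega'=\Gamma\circ\Omega=I+H_1.$$

Then $0\le\Xi\le\frac34I\le\Omega'$. The series telescopes to $\Xi-\Gamma\circ\Xi=H_1$, so

$$\Omega'-\Xi+\Gamma\circ\Xi=I.\tag{9}$$

The two maps that send a block vector $\xi=(\xi_m)$ to

$$\sum_mV_m\xi_m\otimes\phi_m\qquad\text{and}\qquad|0\rangle\otimes(\Omega'-\Xi)^{1/2}\xi+|1\rangle\otimes\Xi^{1/2}\xi$$

both have Gram matrix $\Omega'$. So an isometry $U$ takes the first to the second. Extend $U$ to Bob's whole space, enlarging the second tensor factor if necessary.

In step 3 Alice prepares $\phi_m$ when the qubit is 1. If $\xi$ is supported on block $m$ and $\xi'$ on block $m'\ne m$, the two final vectors have inner product $\langle\xi,(\Omega'-\Xi+\Gamma\circ\Xi)\xi'\rangle$. This is zero by (9). ∎

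### B. Variable-length decoding

A *word* consists of $J$ *chunks* of $\Delta$ bits. We write $w_{\le j}$ for the first $j$ chunks of a word $w$, and $w_{>j}$ for the rest. Bob has a *tape* register whose orthonormal basis consists of all strings of $0,1,\dots,J$ chunks.

In the next lemma the helper carries $J$ chunks. Some of them complete Bob's knowledge of the current word, and the others carry the start of the next word. The division between the two stays in superposition.

**Lemma 4.** *Fix $J$. Let $Q_0,\dots,Q_J$ be mutually orthogonal projections that sum to the identity on a space $\mathcal M$. For every word $w$ let $X_w:\mathcal M\to\mathcal H$ be an isometry. Suppose that $\Delta$ and $\log|\mathcal H|$ are $O(k)$, and that for every $j$ and every fixed $w_{>j}$,*

$$\Big\|\sum_{w_{\le j}}X_wQ_jX_w^\dagger\Big\|\le\operatorname{poly}(k).\tag{10}$$

*If Alice knows words $w$ and $w'$, the terminals can implement an isometry that acts as*

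$$X_w\varphi\ \longmapsto\ |w\rangle\otimes\sum_jQ_j\varphi\otimes|w'_{\le j}\rangle\qquad(\varphi\in\mathcal M),\tag{11}$$

*using $J$ helper messages of $\Delta$ bits and $O(\sqrt k)$ further bits.*

*Proof.* The protocol has stages $j=J,J-1,\dots,0$. Bob keeps a status register, initially "open". We show by induction that at the start of stage $j$ his state is

$$|\text{open}\rangle\otimes X^{(j)}_w(Q_0+\dots+Q_j)\varphi+\sum_{i>j}|i\rangle\otimes Y^{(j)}_{i,w}Q_i\varphi\otimes|w'_{\le i-j}\rangle.\tag{12}$$

Here $X^{(j)}_w$ and $Y^{(j)}_{i,w}$ are isometries on the indicated subspaces and do not depend on $w'$. The output of $X_w^{(j)}$ includes a register holding $w_{>j}$, and the output of $Y^{(j)}_{i,w}$ includes a register holding $w$. We also show that $X^{(j)}_w$ satisfies (10) for all indices up to $j$. At the start we take $X_w^{(J)}=X_w$.

Stage $j$ has four steps. When the status is not open, Bob takes part in the first three using blank registers.

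1. Apply Lemma 3 to the projections $X^{(j)}_wQ_jX_w^{(j)\dagger}$ of the words with the given suffix $w_{>j}$. Both terminals know this suffix. By (10), $f$ is polynomial in $k$.
2. The resulting subspaces are mutually orthogonal. Bob coherently writes into a register $z$ the prefix that labels the subspace containing his state. On the complement of their sum he writes a special symbol.
3. Apply Lemma 1, with padding, to compare $z$ with $w_{\le j}$. If they are equal, Bob exchanges the status values "open" and $j$.
4. If $j\ge1$, apply Lemma 2 with the status as index. When the status is open, Bob retrieves chunk $j$ of $w$. When it is $i$, he retrieves chunk $i-j+1$ of $w'$.

Step 1 takes the component $Q_j\varphi$ into the subspace labelled $w_{\le j}$. Since it is an isometry, it takes each component $Q_i\varphi$ with $i<j$ into the orthogonal complement of that subspace. So step 3 gives status $j$ to exactly the component $Q_j\varphi$, and in that branch Bob now holds all of $w$. This proves (12) for the next stage.

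It remains to check that (10) is preserved. Fix $i<j$ and $w_{>i}$. For families of operators indexed by $w_{\le i}$, the quantity $\|\sum_wZ_wZ_w^\dagger\|^{1/2}$ is a norm. It does not increase when each $Z_w$ is multiplied on the left by any of the following:

- a common contraction;
- a scalar of modulus at most 1, which may depend on $w$;
- a projection $P_w$, where any two of the $P_w$ are equal or orthogonal.

For the last case, note that $\sum_wP_wZ_wZ_w^\dagger P_w$ is block diagonal, and each block is a compression of a partial sum of $\sum_wZ_wZ_w^\dagger$.

Apply this to $Z_w=X_w^{(j)}Q_i$. Bob's local operations and step 4 are common to the whole family. The two preparations in Lemma 3 are sums of $f$ and $f+1$ common contractions with scalar coefficients of modulus at most 1. The isometry of Lemma 1 is

$$\sum_{a=1}^q(P_{a-1,w}-P_{a,w})\otimes|a\rangle+P_{q,w}\otimes|0\rangle,$$

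where $P_{a,w}$ projects onto the strings that agree with Alice's string in the first $a$ pieces. For fixed $a$ these projections are pairwise equal or orthogonal. By the triangle inequality, the norm grows by a factor of at most $f(f+1)(2q+1)$, which is polynomial in $k$. The number of stages is fixed, so all the bounds stay polynomial and all dimensions stay $2^{O(k)}$.

After stage 0 nothing is open. In branch $i$, Bob holds $w$, the string $w'_{\le i}$, and the image of $Q_i\varphi$ under an isometry determined by $(i,w)$. He copies $w$ and inverts that isometry. He then erases the status, which he can recompute from the projections $Q_i$. This gives (11).

Steps 1 and 3 cost $O(\log k)$ and $O(\sqrt k)$ helper bits, and step 4 occurs $J$ times. ∎

### C. Proof of Theorem 4

*The copies.* Bob runs $k'$ copies of the following process, with $k+N$ copies assigned to each initial state. A copy starts with a fixed pure memory and a fixed pure input, and ignores its first output. It then runs the given $n$-step tests one after another, each from the copy's current state. It keeps the final systems of these tests in its memory without measuring them. Bob holds the memories, and Alice holds the next input of every copy.

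A copy will use the channel at most $N$ times. We enlarge its memory after $\ell$ uses to dimension $d|A|^{N-\ell}|B|^\ell$, for a suitable constant $d$. Each step from memory and output to memory and input then extends to a unitary.

In a round, the channel is used $k$ times. When it is in state $s$, Alice gives it the input of the lowest-numbered copy that is in state $s$ and has not been served in this round. That copy moves to the channel's new state. Over a round, the number of copies in any state changes by at most one, because the channel follows a single path. So every round starts with at least $k$ copies in each state, and a copy is always available.

The *record* of a copy lists its initial state and, for each round, whether it was served and where it moved. Both terminals know all the records. Let $G_t$ be the group of permutations of the copies that preserve the records after $t$ rounds. Then $G_{t+1}\subseteq G_t$, and each $G_t$ is a product of a bounded number of symmetric groups.

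Given the records, let $\rho_t$ be the unnormalized joint state that the memories and next inputs would have if nothing else were done to them. It is a tensor product in which equal records give equal factors, so it is invariant under $G_t$.

*The levels.* Fix the records, and number the rounds $t=0,\dots,N-1$. Let $R_t$ consist of all the memories before round $t$, and let $O_t$ consist of the outputs of that round. Let $V_t$ be the product of the unitaries of the served copies. It maps $R_tO_t$ to $R_{t+1}$ and the new inputs, and it intertwines the actions of $G_{t+1}$.

Let $D_t$ and $D'_t$ be the operators of Section II-B for $G_t$ acting on $R_t$ and for $G_{t+1}$ acting on $O_t$. By (5), the traces of their inverses are at most some $p=\operatorname{poly}(k)$. Let $\tau_0$ be the initial pure state of the memories, and define

$$\sigma_t=\frac{(D'_t)^{-1}}{\operatorname{Tr}(D'_t)^{-1}},\qquad\tau_{t+1}=\operatorname{Tr}_{\rm inputs}\big[V_t(\tau_t\otimes\sigma_t)V_t^\dagger\big].$$

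Thus $\tau_t$ is the state of the memories when the inputs are discarded and the outputs are replaced by $\sigma_0,\dots,\sigma_{t-1}$. It is invariant under $G_t$ and depends only on the records after $t$ rounds.

For $t<N$, assign to each eigenvalue $x$ of $D_t\tau_t$ a *level*. This is the largest $c\in\{1,\dots,J\}$ with $x\le2^{-(c+2t)\Delta}$, or 0 if there is none. Let $\Pi^t_c$ be the spectral projection for level $c$. It commutes with $G_t$, and

$$\Pi_c^t\le2^{(c+1+2t)\Delta}D_t\tau_t\qquad(c<J),\tag{13}$$

$$\operatorname{Tr}\tau_t\Pi_c^t\le p\,2^{-(c+2t)\Delta}\qquad(c\ge1).\tag{14}$$

The first inequality is immediate. The second follows by writing $\tau_t=D_t^{-1}(D_t\tau_t)$.

For $t=N$, let $\Pi^N_J$ project onto the event that every completed test accepts. Put $\Pi^N_0=I-\Pi_J^N$, and let the other projections be zero. A copy served $\ell$ times completes at least $\ell/n-1$ tests, so at least $Nk/n-k'$ tests are completed in all. Their joint acceptance operator on the outputs is a tensor product of operators of norm at most $\beta$. By (8),

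$$\operatorname{Tr}\tau_N\Pi_J^N\le\beta^{Nk/n-k'}\le2^{-(J+2N)\Delta}.$$

So (14) also holds for $t=N$.

*The code.* The message consists of words $w^0,\dots,w^N$. Define isometries from the memories to the memories and the tape by

$$\mathsf E^t_w=\sum_c\Pi_c^t\otimes|w_{\le c}\rangle.$$

We maintain the following property. Before round $t$, Bob knows $w^0,\dots,w^{t-1}$. Given the records, the state of the memories, the next inputs and the tape is exactly

$$\mathsf E^t_w\,\rho_t\,\mathsf E^{t\dagger}_w,\qquad w=w^t.\tag{15}$$

This holds for $t=0$ with an empty tape, because the initial memory state has level 0.

For round $t$, the code assigns a permutation $\pi_w\in G_t$ to each word $w$. These are chosen below. Alice applies $\pi_w^{-1}$ to the inputs she holds. Since $\rho_t$ is invariant, this has the same effect as applying $\pi_w$ to Bob's memories. She then uses the channel $k$ times as described above.

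The result is the state that the undisturbed copies would have after these uses, transformed by the isometry

$$X_w=(\mathsf E_w^t\,\pi_w)\otimes I_{O_t}$$

on $\mathcal M=R_tO_t$. The terminals now apply Lemma 4 with $w=w^t$, $w'=w^{t+1}$ and

$$Q_j=V_t^\dagger(\Pi_j^{t+1}\otimes I)V_t.$$

Bob then applies $V_t$ and sends the new inputs to Alice. By (11), he has learned $w^t$, and (15) holds for $t+1$.

*Choice of the permutations.* We must satisfy (10). Choose the $\pi_w$ independently and uniformly in $G_t$, and fix the state sequence of round $t$. Write $\Pi_c$ for $\Pi_c^t\otimes I_{O_t}$.

Let $\bar Q_j$ be the average of $\pi Q_j\pi^\dagger$ over $\pi\in G_t$ acting on $R_t$ alone. The operator $Q_j$ commutes with $G_{t+1}$ acting on $R_t$ and $O_t$ together, and $G_{t+1}\subseteq G_t$. Hence $\bar Q_j$ commutes with $G_t\times G_{t+1}$ acting on the two factors separately.

Let $c<j$. Using (13) and $I\le pD'_t\sigma_t$, then (4), then the invariance of $\tau_t$, and finally (14), we obtain

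$$\begin{aligned}\|\Pi_c\bar Q_j\Pi_c\|&=\|\bar Q_j^{1/2}\Pi_c\bar Q_j^{1/2}\|\\&\le p\,2^{(c+1+2t)\Delta}\big\|(D_t\otimes D_t')\,\bar Q_j^{1/2}(\tau_t\otimes\sigma_t)\bar Q_j^{1/2}\big\|\\&\le p\,2^{(c+1+2t)\Delta}\operatorname{Tr}\bar Q_j(\tau_t\otimes\sigma_t)\\&=p\,2^{(c+1+2t)\Delta}\operatorname{Tr}\tau_{t+1}\Pi^{t+1}_j\\&\le p^22^{-\Delta}\,2^{-(j-c)\Delta}.\end{aligned}\tag{16}$$

Since $N>n|\mathcal S|$, the number $\Delta$ grows linearly in $k$. So $p^22^{-\Delta}\le1$ for large $k$.

A positive block matrix with $J+1$ block rows is at most $J+1$ times its block diagonal. Therefore

$$\mathbb E\,X_wQ_jX_w^\dagger=\mathsf E^t_w\bar Q_j\mathsf E_w^{t\dagger}\le(J+1)\sum_c\Pi_c\bar Q_j\Pi_c\otimes|w_{\le c}\rangle\langle w_{\le c}|.$$

Sum this over $w_{\le j}$ with $w_{>j}$ fixed. For $c\ge j$, each tape string occurs at most once, and $\|\bar Q_j\|\le1$. For $c<j$, each tape string occurs $2^{(j-c)\Delta}$ times, and (16) applies. Different values of $c$ give orthogonal blocks. So the expected sum has norm at most $J+1$.

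The summands are independent projections in dimension $2^{O(k)}$. There are $2^{O(k)}$ choices of $j$, of $w_{>j}$ and of the state sequence of the round. By (2) and a union bound, some choice of the $\pi_w$ satisfies (10), with a bound $O(k)$, for all of them at once. This choice depends only on the records before the round, so the terminals can make it in advance.

*Decoding.* The tests are safe, so $\rho_N$ is supported on $\Pi_J^N$. By (15) with $t=N$, the tape holds all of $w^N$ with probability one. Bob therefore knows all $N+1$ words. The helper was used only in the $N$ applications of Lemma 4. ∎

### D. Proof of Theorem 2

Let $C^*$ be the limit in (7). It equals the supremum by Fekete's lemma. Theorem 3 gives $C_0\le\overline C_0\le C^*$, so we may assume $C^*>0$.

Take $n$ and $\beta$ with $1/\min_sW(n,s)<\beta<1$. As $k\to\infty$, Theorem 4 shows that $\overline C_0$ is at least

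$$R:=\lim_{k\to\infty}\frac{J\Delta}{Nk}=\frac{J}{J+2N}\Big(\frac1n-\frac{|\mathcal S|}{N}\Big)\log\frac1\beta.$$

Let $J\to\infty$, then $N\to\infty$, and then optimize over $\beta$ and $n$. The supremum of these values of $R$ is $C^*$. Hence $\overline C_0=C^*$.

If $\mathcal Z\ne\emptyset$, then $C_0=0$ by Theorem 1. Otherwise $C_0>0$, and we use the channel itself in place of the helper. A message of $\Delta$ bits takes $\Delta/C_0+o(k)$ uses, and a single bit takes $|\mathcal S|$ uses. This changes the channel state only between rounds, which Theorem 4 allows. Therefore

$$C_0\ge\frac{(N+1)J\Delta}{Nk+NJ\Delta/C_0+o(k)}.$$

Multiplying out and letting $k\to\infty$ gives $C_0\ge R$. Hence $C_0=C^*$. ∎

## VII. Evaluating the Capacity by Dynamic Programming

Every $n$ in (7) gives a lower bound on $\overline C_0$. We now give two recursions that involve only one channel use at a time. For a positive function $g$ on $\mathcal S$, define

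$$(T_-g)(s)=\sup\ \min_{s'}\frac{g(s')}{\|H_{s'}\|},$$

where the supremum is over safe one-step tests from $s$. Also define

$$(T_+g)(s)=\inf\Big\|\sum_{s',a,b}g(s')\,E_{s'ab}^\dagger E_{s'ab}\Big\|.$$

Here $a$ and $b$ run over orthonormal bases of $A$ and $B$. The infimum is over operators $\sigma_{s'}\ge0$ on $B$ with $\sum_{s'}\operatorname{Tr}\sigma_{s'}=1$, and operators $E_{s'ab}\in K(s,s')$, such that

$$\sum_{s',a,b}E_{s'ab}^\dagger F_{s'ab}=I,\qquad F_{s'ab}:=\sigma_{s'}^{1/2}|b\rangle\langle a|.\tag{17}$$

**Theorem 5.** *For all $n$ and $s$,*

$$(T_-^n1)(s)\le W(n,s)\le(T_+^n1)(s).$$

*In particular, if a positive function $g$ satisfies the Bellman condition $T_+g\le2^\rho g\le T_-g$, then $\overline C_0=\rho$.*

*Proof.* A one-step test followed by an $(n-1)$-step test shows that $W(n,\cdot)\ge T_-W(n-1,\cdot)$. This gives the lower bound.

For the upper bound, take a safe test with false acceptance $\beta$. At the step that is followed by $i$ more steps, choose operators as in (17) that are nearly optimal for $g=T_+^i1$. Insert the operators $E_{s'ab}$ in place of the channel, and let $e$ be the direct sum of the final vectors over all indices and state sequences. Define $f$ in the same way from the operators $F_{s'ab}$.

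Working backward from the last step, (17) gives $\langle e,f\rangle=1$. In the same way, $\|e\|^2\le(T_+^n1)(s)$ up to an arbitrarily small error. Safety gives $\Lambda e=e$. The $F_{s'ab}$ are the Kraus operators of a randomized replacer, so $\|\Lambda f\|^2\le\beta$. Hence

$$1=|\langle e,\Lambda f\rangle|^2\le\|e\|^2\beta,\tag{18}$$

which gives the upper bound. The last claim follows from Theorem 2, because both operators are monotone and positively homogeneous. ∎

## VIII. Examples

**Example 1 (classical inputs).** Suppose that the channel measures its input $x$, and let $P_{x,s,s'}$ project onto the support of $\mathcal N_{s,s'}(|x\rangle\langle x|)$. Put

$$(Tg)(s)=\max_{P_X}\min_{s'}\ g(s')\Big\|\sum_xP_X(x)P_{x,s,s'}\Big\|^{-1}.$$

The test that draws $x$ from $P_X$ and measures $P_{x,s,s'}$ shows that $T_-g\ge Tg$.

By the minimax theorem there are $\sigma_{s'}$ such that $q_x:=\sum_{s'}\operatorname{Tr}(P_{x,s,s'}\sigma_{s'})/g(s')$ is at least $1/(Tg)(s)$ for every $x$. The operators $E_{s'xb}=P_{x,s,s'}F_{s'xb}/(g(s')q_x)$ satisfy (17), and

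$$\sum_{s',x,b}g(s')E_{s'xb}^\dagger E_{s'xb}=\sum_xq_x^{-1}|x\rangle\langle x|.$$

So $T_+g\le Tg$, and $W(n,\cdot)=T^n1$. When the outputs are classical too, this is the recursion of [2], and with one state it gives (1).

**Example 2 (covariant channels).** Consider a memoryless channel with $V_\gamma KU_\gamma^\dagger=K$ for all $\gamma$, where $U$ and $V$ are unitary representations of a group and $U$ is irreducible. Let $\{K_i\}$ be a Hilbert–Schmidt orthonormal basis of $K$, and put $\theta=\|\sum_iK_iK_i^\dagger\|/|A|$. We claim that

$$\overline C_0=\log(1/\theta).$$

A maximally entangled input, followed by the projection onto the support of the output, is a safe test with false acceptance $\theta$. So $T_-1\ge1/\theta$.

For the other direction, let $\sigma$ be maximally mixed on the top eigenspace of $\sum_iK_iK_i^\dagger$. It commutes with $V$. Let $F'_{ab}$ be the orthogonal projection of $F_{ab}$ onto $K$. Both $\sum F'^\dagger_{ab}F_{ab}$ and $\sum F'^\dagger_{ab}F'_{ab}$ commute with $U$ and have trace $\theta|A|$. By Schur's lemma both equal $\theta I$. The choice $E_{ab}=F'_{ab}/\theta$ gives $T_+1\le1/\theta$.

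This includes the Weyl-diagonal channels of [3].

**Example 3 (superadditivity).** We give two memoryless channels that are worth more together than apart.

The first channel, $K_1$, has a classical input $x\in\{1,\dots,16\}$ and outputs $\psi_x=(|0\rangle+|x\rangle)/\sqrt2$. Taking $\sigma=|0\rangle\langle0|$ in Example 1 gives $\overline C_0(K_1)\le1$.

The second channel, $K_2$, has input $\mathbb C^2\otimes\mathbb C^{17}$ and output $\mathbb C^2\oplus\mathbb C^{17}$. For $z=1,\dots,17$, it has the Kraus operators

$$L_z=\big(\tfrac14|0\rangle\langle0|+|1\rangle\langle1|\big)\otimes\langle z|,\qquad L'_z=\tfrac{\sqrt{15}}4\,|z\rangle\,\big(\langle0|\otimes\langle z|\big).$$

These map into the first and second summands of the output, respectively.

*Upper bound for $K_2$.* Take $\sigma=\operatorname{diag}(\frac45,\frac15)$ on $\mathbb C^2$. Put $E_{(0,z),0}=\sqrt{20}\,L_z$ and $E_{(1,z),1}=\sqrt5\,L_z$, and set the other operators to zero. Then (17) holds, and these operators define the map $\mathcal E=25\sum_zL_z(\cdot)L_z^\dagger$.

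Let $\sigma'=\operatorname{diag}(\frac15,\frac45)$. Since $25\,(\frac1{16}\cdot5+\frac54)=(\frac{25}4)^2$, the Choi operator of $\mathcal E$ is at most $(\frac{25}{4})^2I\otimes\sigma'$. In the proof of Theorem 5 we therefore have $\|e\|^2=\|\Lambda e\|^2\le(\frac{25}4)^{2n}\beta$. With (18), every safe $n$-step test for $K_2$ has

$$\beta\ge(4/25)^n.\tag{19}$$

Hence $\overline C_0(K_1)+\overline C_0(K_2)\le\log12.5$.

*A test that uses both channels.* Send a uniform $x$ through $K_1$, and exchange $|x\rangle$ with $|1\rangle$ in the output. Reject unless the result lies in the span of $|0\rangle$ and $|1\rangle$. Copy this qubit in the computational basis, and send the copy through $K_2$ together with a uniform $z$. Accept if the output is $|z\rangle$, or if the output is a qubit and the two qubits are in the state $(|00\rangle+4|11\rangle)/\sqrt{17}$.

This test is safe. When the second output is in $\mathbb C^{17}$, its acceptance operator has norm $1/17$, because $z$ is uniform. When the second output is in $\mathbb C^2$, the discarded copy dephases the kept qubit, and the acceptance operator is

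$$\frac1{17}|00\rangle\langle00|+\frac{16}{17}\cdot\frac1{16}\sum_x|x1\rangle\langle x1|.$$

This also has norm $1/17$.

For the product channel, pair each use of $K_1$ with the next use of $K_2$. This gives $W(n)\ge17^{n-1}$. The two basis inputs of the qubit of $K_2$ have orthogonal outputs, so the product has positive capacity. By Theorem 2,

$$C_0(K_1\otimes K_2)\ge\log17>\log12.5\ge\overline C_0(K_1)+\overline C_0(K_2).$$

The bound $C_{\min E}$ on $\overline C_0$ is additive [3], so it is not tight for at least one of the two channels.

*Comparison with no-signalling assistance.* Consider a nonadaptive safe test for $n$ uses of $K_1\otimes K_2$. We may let it measure and record the inputs $x^n$ of $K_1$, since this changes nothing for the channel or for a replacer.

Given $x^n$, the outputs of $K_1$ are in the pure state $\psi_{x^n}$. So the smallest safe projection has the form $|\psi_{x^n}\rangle\langle\psi_{x^n}|\otimes\Lambda_{x^n}$, and the $\Lambda_{x^n}$ define a safe test for $K_2$. Replacing the outputs of $K_1$ by $|0\rangle$ and using (19) gives $\beta\ge2^{-n}(4/25)^n$. Therefore

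$$C_{0,\rm NS}(K_1\otimes K_2)\le\log12.5<C_0(K_1\otimes K_2).$$

## IX. Conclusions

The zero-error feedback capacity of a finite-state quantum channel with known state is zero or equals the best exponent of an adaptive test that always accepts the channel. This extends the formulas of Shannon and of Zhao and Permuter to arbitrary quantum inputs and outputs. Two properties of Shannon's memoryless formula are lost: the capacity is not additive, and it can exceed the no-signalling-assisted capacity.

Formula (7) is a limit. Theorem 5 evaluates it for classical inputs and for covariant channels, but we have no single-letter expression and no rate of convergence for general channels. The case of a state hidden from the terminals is not covered.
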